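\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmR}{Theorem (Royden, Earle-Kra)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\tg}{T_{g,n}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Weil-Petersson Isometries and the Complex Structure of Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\tg$ be the Teichm\"uller space of an oriented surface $F$ of genus $g$
with $n$ punctures. Masur and Wolf \cite{MW} determined the isometries of
$\tg$ for the Weil-Petersson metric, and our aim is to give a short proof of
their theorem. By an \emph{isometry} we mean any map $\tg\to\tg$ that
preserves Weil-Petersson distance. It is not assumed to be smooth or onto.

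\begin{thmA}[Masur-Wolf]
Suppose that $3g-3+n>1$ and $(g,n)\neq(1,2)$. Then each Weil-Petersson
isometry of $\tg$ is given by the action of an element of the extended mapping
class group $Mod^*(g,n)$.
\end{thmA}

The earlier proofs all take place in the metric completion of $\tg$, which
consists of surfaces with nodes. Masur and Wolf show that an isometry permutes
the strata of the completion and so acts on the complex of curves. The theorem
of Ivanov, Korkmaz and Luo \cite{Iv,Kor,Luo} supplies a mapping class with the
same action, and a center of mass argument shows that the two maps agree on
$\tg$. Wolpert \cite{Wol03} simplified the last step by proving that the
completion is the closed convex hull of the maximally noded surfaces; this
builds on Brock's density theorem for finite rays \cite{Br}. Brock and Margalit
\cite{BM} combined Wolpert's result with the rigidity of the pants graph. Their
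proof also covers the types $(0,4)$, $(1,1)$ and $(1,2)$, which we do not treat.

Our proof stays inside $\tg$, and its main step is linear algebra in a single
tangent space. The Weil-Petersson metric is K\"ahler and negatively curved, and
the curvature tensor of such a metric determines the complex structure up to
sign. Hence a surjective isometry is holomorphic or antiholomorphic, and the
biholomorphic maps of $\tg$ were classified by Royden and Earle-Kra. To see
that every isometry is surjective, we count powers of a Dehn twist.

Thus the theorem of Royden and Earle-Kra takes the place of the theorem of
Ivanov, Korkmaz and Luo as the one rigidity result that we quote. Nothing takes
the place of the rest: we do not use the completion or its strata, the
asymptotics of the metric or its curvature, the convexity of length functions,
or the $CAT(0)$ and convex hull properties.

Two of the ideas have earlier sources. The use of holonomy and Ricci curvature
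to show that isometries of a K\"ahler manifold respect its complex structure
goes back to Lichnerowicz and to Kobayashi and Nomizu; see \cite{KN}.
Proposition~\ref{kahler} is a case of this classical principle, for which we
give a direct proof. We have not seen the principle applied to Theorem~A.
Our proof of surjectivity is an elementary version of an argument of Bestvina
\cite[Lemma 4.1]{BM}. That argument rests on the failure of local compactness
in the completion, which is caused by Dehn twists (see \cite[\S1.2]{MW}).

\subsection{Background on Teichm\"uller space and its metrics}

The group $Mod^*(g,n)$ consists of the isotopy classes of all diffeomorphisms
of $F$, and $Mod(g,n)$ is the subgroup of those that preserve orientation. The
space $\tg$ is a connected complex manifold. The group $Mod(g,n)$ acts on it
holomorphically and properly discontinuously, while the orientation reversing
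classes act antiholomorphically (see \cite{Nag}).

A cotangent vector at $x\in\tg$ is an integrable holomorphic quadratic
differential $\phi$ on the Riemann surface $x$. If $\lambda|dz|^2$ is the
hyperbolic metric of $x$, the Weil-Petersson norm is given by
$\|\phi\|^2=\int_x|\phi|^2/\lambda$. We write $d$ for the distance function of
the dual Riemannian metric, and $B(x,r)$ for its closed balls. This metric is
invariant under $Mod^*(g,n)$. It is K\"ahler \cite{Ahl}, and all of its
sectional curvatures are negative \cite{Tro,Wol86}.

The Teichm\"uller distance $d_T(x,y)$ is the infimum of $\frac12\log K$ over
the $K$-quasiconformal maps $x\to y$ that respect the markings. It is the path
metric of the Finsler norm dual to $\int_x|\phi|$. Let $A=2\pi(2g-2+n)$ be the
hyperbolic area of $x$. The Cauchy-Schwarz inequality gives
$\int_x|\phi|\le\sqrt A\,\|\phi\|$. Passing to dual norms and integrating along
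paths, we obtain the inequality of Linch \cite{Li},
\begin{equation}\label{linch}
d\le\sqrt A\;d_T.
\end{equation}

A \emph{curve} will be an isotopy class $\alpha$ of nontrivial, nonperipheral
simple closed curves on $F$. We denote its hyperbolic length on $x$ by
$l_\alpha(x)$. The Dehn twist about $\alpha$ is denoted by $\tau_\alpha$; it
has infinite order in $Mod(g,n)$. We need two standard facts about short
curves.

\begin{itemize}
\item \emph{The collar lemma} \cite[Chapter 4]{Bu}. The surface $x$ contains an
embedded closed annulus with core $\alpha$, whose modulus depends only on
$l_\alpha(x)$ and tends to infinity as $l_\alpha(x)\to0$.
\item \emph{Mumford's compactness theorem} \cite{Mum,Be}. For each
$\epsilon>0$ there is a compact set $K\subset\tg$ whose translates under
$Mod(g,n)$ contain every $x$ such that $l_\alpha(x)\ge\epsilon$ for all curves
$\alpha$.
\end{itemize}

\subsection{Biholomorphic maps and Royden's theorem}

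The following was proved by Royden \cite{Ro} for closed surfaces, and by Earle
and Kra \cite{EK1,EK2} for punctured ones.

\begin{thmR}
Suppose that $2g+n\ge5$ or $(g,n)=(2,0)$. Then each biholomorphic map of $\tg$
onto itself is given by the action of an element of $Mod(g,n)$.
\end{thmR}

The types $(g,n)$ allowed here are exactly those allowed in Theorem~A. The
Weil-Petersson metric plays no part in the statement or in the proof. One
identifies $d_T$ with the Kobayashi metric and then classifies the linear
isometries between spaces of quadratic differentials in the $L^1$ norm. For a
short treatment of the second step, see Earle and Markovic \cite{EM}.

\subsection{Dehn twists and surjectivity of isometries}

Since $d$ is not complete, it is not automatic that an isometry is onto. We
first record that the twist about a short curve has small displacement.

\begin{lem}\label{twist}
For each $\eta>0$ there is an $\epsilon>0$ such that
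$d(x,\tau_\alpha x)\le\eta$ whenever $x\in\tg$ and $\alpha$ is a curve with
$l_\alpha(x)<\epsilon$.
\end{lem}

\begin{proof}
Identify the collar about $\alpha$ conformally with
$\{0\le\im z\le m\}/\mathbb Z$, where $m$ is its modulus. The shear
$z\mapsto z+(\im z)/m$ fixes both boundary circles pointwise, and its Beltrami
coefficient has absolute value $(1+4m^2)^{-1/2}$. Extended by the identity, it
is a quasiconformal map of $x$ representing $\tau_\alpha^{\pm1}$. As
$l_\alpha(x)\to0$ we have $m\to\infty$, so $d_T(x,\tau_\alpha x)\to0$ uniformly
in $x$ and $\alpha$. Now apply \eqref{linch}.
\end{proof}

\begin{lem}\label{onto}
Every isometry $I:\tg\to\tg$ is onto.
\end{lem}

\begin{proof}
The map $I$ is continuous and injective, so its image is open by invariance of
domain. As $\tg$ is connected, it suffices to show that the image is closed.
Suppose that $I(x_j)\to y$. Then $\{x_j\}$ is a Cauchy sequence, and we must
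show that it converges. Choose $r>0$ so that $B(y,4r)$ is compact. After
discarding finitely many terms, we may assume that $d(I(x_j),y)\le r/2$ for all
$j$, and hence that $d(x_j,x_1)\le r$.

We first check that the set
\[
\Lambda=\{\gamma\in Mod(g,n): d(x_1,\gamma x_1)\le3r\}
\]
is finite. If $\gamma_1,\gamma_2,\ldots$ were distinct elements of $\Lambda$,
the points $I(\gamma_ix_1)$ would lie in the compact ball $B(y,4r)$. Passing to
a subsequence, these points would converge, and so $\{\gamma_ix_1\}$ would be
Cauchy. For a fixed large $i$, the infinitely many elements
$\gamma_i^{-1}\gamma_k$, $k\ge i$, would then all send $x_1$ into one compact
ball about $x_1$. This contradicts proper discontinuity.

Let $N\ge1$ be the number of elements of $\Lambda$. Suppose that
$d(x_j,\tau_\alpha x_j)\le r/N$ for some $j$ and some curve $\alpha$. Then for
$0\le k\le N$,
\[
d(x_1,\tau_\alpha^kx_1)\le 2d(x_1,x_j)+k\,d(x_j,\tau_\alpha x_j)\le3r.
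\]
This puts $N+1$ distinct powers of $\tau_\alpha$ in $\Lambda$, which is
impossible. By Lemma~\ref{twist}, there is therefore an $\epsilon>0$ with
$l_\alpha(x_j)\ge\epsilon$ for all $j$ and all $\alpha$.

By Mumford's theorem, every $x_j$ lies in a translate of one compact set $K$.
Choose $\delta>0$ so that the closed $\delta$-neighborhood of $K$ is compact.
Mapping classes are isometries, so every ball $B(x_j,\delta)$ is compact. A
tail of the Cauchy sequence $\{x_j\}$ lies in one of these balls. Hence the
sequence has a limit $x$, and $y=I(x)$.
\end{proof}

\noindent{\bf Remark.} One might instead define an isometry to be a smooth map
$\tg\to\tg$ preserving the metric tensor. Such a map also preserves $d$, since
any two points are joined by exactly one geodesic segment and this segment
realizes their distance \cite{Wol87,Wol03}. So Theorem~A covers that
definition too.

\section{Proof of Theorem A}

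Let $I$ be an isometry of $\tg$. By Lemma~\ref{onto} it is a bijection. The
theorem of Myers and Steenrod (\cite{MS}; see \cite[Theorem I.11.1]{He}) says
that a distance preserving bijection of a connected Riemannian manifold,
complete or not, is a diffeomorphism preserving the metric tensor. In
particular $I$ preserves the Levi-Civita connection.

Let $J$ be the complex structure of $\tg$, viewed as an endomorphism of the
real tangent bundle. Because the metric is K\"ahler, $J$ is orthogonal and
parallel. The same is then true of
\[
J'=dI^{-1}\circ J\circ dI.
\]
We will prove the following.

\begin{prop}\label{kahler}
Let $M$ be a connected Riemannian manifold of negative sectional curvature. Let
$J$ and $J'$ be parallel, orthogonal endomorphisms of its tangent bundle with
$J^2=J'^2=-1$. Then $J'=J$ or $J'=-J$.
\end{prop}

Theorem~A follows at once. If $J'=J$, then $I$ is biholomorphic, and by the
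theorem of Royden and Earle-Kra it is induced by an element of $Mod(g,n)$. If
$J'=-J$, choose an orientation reversing class $\sigma\in Mod^*(g,n)$. Both $I$
and $\sigma$ are antiholomorphic, so $\sigma\circ I$ is biholomorphic and is
induced by some $\gamma\in Mod(g,n)$. Then $I$ is induced by
$\sigma^{-1}\gamma$.

\begin{proof}[Proof of Proposition~\ref{kahler}]
We work in one tangent space $V$ of $M$. The operators $J$, $J'$ and the
curvature operators $R(a,b)$, for $a,b\in V$, are all skew-symmetric. Since $J$
and $J'$ are parallel, they commute with every $R(a,b)$. Put
\[
R(a,b,c,e)=\langle R(a,b)c,e\rangle,\qquad k(a,b)=R(a,b,b,a),
\]
with the sign convention that $k(a,b)$ is the sectional curvature when $a,b$
are orthonormal. Thus $k(a,b)<0$ if $a$ and $b$ are linearly independent, and
$k(a,b)=0$ otherwise. As $J$ is orthogonal and commutes with $R(a,b)$, the
symmetry of $R$ in its two pairs of arguments gives
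\begin{equation}\label{inv}
R(a,b,Jc,Je)=R(a,b,c,e)=R(Ja,Jb,c,e).
\end{equation}

\begin{claim}\label{commute}
$J$ and $J'$ commute.
\end{claim}

Fix a nonzero $u\in V$, and set $P=R(u,Ju)$ and $S=PJ$. Being a product of two
commuting skew-symmetric operators, $S$ is symmetric. The first Bianchi
identity and \eqref{inv} give the familiar formula for bisectional curvature:
\begin{align*}
\langle Sv,v\rangle=R(u,Ju,Jv,v)
&=-R(Ju,Jv,u,v)-R(Jv,u,Ju,v)\\
&=-R(u,v,u,v)+R(Jv,u,u,Jv)\\
&=k(u,v)+k(u,Jv).
\end{align*}
If $v\ne0$, then $v$ and $Jv$ are not both multiples of $u$, so this sum is
negative. Thus $S$ is negative definite, and consequently it has the same
eigenspaces as $S^2=-P^2$. Now $J'$ commutes with $P$, so it preserves these
eigenspaces and commutes with $S$. Hence
\[
PJJ'=SJ'=J'S=PJ'J.
\]
Since $S$ is invertible, so is $P$, and the claim follows.

\begin{claim}
$JJ'=\pm1$ on $V$.
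\end{claim}

By Claim~\ref{commute}, the operator $JJ'$ is symmetric and its square is $1$.
So $V$ is the orthogonal sum of the eigenspaces $V_+$ and $V_-$ of $JJ'$, for
the eigenvalues $1$ and $-1$. Every curvature operator commutes with $JJ'$ and
therefore preserves $V_-$. If $a\in V_+$ and $b\in V_-$ were both nonzero, then
$R(a,b)b\in V_-$ would be orthogonal to $a$. This would give $k(a,b)=0$ for the
independent vectors $a$ and $b$, a contradiction. So one of the two eigenspaces
is zero, which proves the claim.

We have shown that $J'=\pm J$ at each point of $M$. By continuity the sign is
locally constant, and $M$ is connected.
\end{proof}

This finishes the proof of Theorem~A.

\end{document}
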